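\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tv}{\widetilde{\upsilon}_f}
\newcommand{\kp}{\Big(\frac{k}{\pi}\Big)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Scaling asymptotics for Gutzwiller--Toeplitz kernels\\
at every energy of a $\CC^2$ Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

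\begin{document}
\maketitle

\begin{abstract}
We determine the local scaling asymptotics of the smoothed spectral projectors of a Berezin--Toeplitz operator for an arbitrary Hamiltonian of class $\CC^2$. They are uniform in the energy and in both points, up to and including critical points of any degeneracy. The regularity cannot be lowered to $\CC^{1,1}$, although $\CC^1$ suffices at a regular point to which no trajectory returns. For smooth Hamiltonians we obtain complete uniform expansions. We deduce the scaling limit of partial Bergman kernels at critical points. We also prove that, for any $\CC^{1,1}$ Hamiltonian, every eigenvalue lies within $O(\hbar)$ of the value predicted by phase space volume.
\end{abstract}

\section{Introduction}

Consider a compact connected complex manifold $M$ of dimension $d$, with a Hermitian holomorphic line bundle $(A,h)$ of curvature $-2i\,\omega$, where $\omega$ is a K\"ahler form. Write $g$ for the Riemannian metric and $\dd V=\omega^d/d!$. The unit circle bundle $X\subset A^\vee$ has a connection form $\alpha$, whose differential is the pull-back of $2\omega$. We denote by $m_x\in M$ the projection of $x\in X$. Holomorphic sections of $A^{\otimes k}$ are identified with the CR functions of weight $k$ on $X$. These form a space $H(X)_k$ of dimension $N_k$, with orthogonal projector $\Pi_k$.

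A real function $f\in\CC^1(M)$ has a Hamiltonian vector field $\upsilon_f$, defined by $\dd f=2\omega(\upsilon_f,\cdot)$. Its contact lift to $X$ is $\tv=\upsilon_f^\sharp-f\,\partial_\theta$, where $\sharp$ denotes the horizontal lift. If $f\in\CC^{1,1}$, these fields generate flows $\phi^M_\tau$ and $\phi^X_\tau$, and we put $x_\tau=\phi^X_{-\tau}(x)$ and $m_\tau=\phi^M_{-\tau}(m)$. Given also a bounded real function $f_1$, let
\[
T_k=\Pi_k\,(kf+f_1)\,\Pi_k,\qquad U_k(\tau)=e^{i\tau T_k},
\]
acting on $H(X)_k$. Let $\lambda_{k1}\le\lambda_{k2}\le\dots$ be the eigenvalues of $T_k$, with orthonormal eigenfunctions $e_{kj}$. For $f\in\CC^2$, the choice $f_1=-\Delta f/4$, with $\Delta=\dv\nabla$, gives $T_k=\Pi_k\,i\tv\,\Pi_k$ \cite{tu}.

For $\chi\in\CC^\infty_0(\R)$ and $E\in\R$, the \emph{Gutzwiller--Toeplitz kernel} is
\begin{equation}\label{eq:G}
\G_k(x,y)=\sum_j\widehat\chi(kE-\lambda_{kj})\,e_{kj}(x)\overline{e_{kj}(y)}
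=\int_\R\chi(\tau)\,e^{-ik\tau E}\,U_k(\tau)(x,y)\,\dd\tau .
\end{equation}
Borthwick, Paul and Uribe \cite{bpu} expanded it at fixed pairs of points. Paoletti \cite[Theorems 1.1 and 1.2]{p} found its rate of concentration and its complete scaling asymptotics near a pair of points on a trajectory of energy $E$. He assumed that $f$ is \emph{compatible}, meaning that $\phi^M_\tau$ is holomorphic, and that $\dd f\ne0$ on the trajectory.

Compatibility has since been removed. For smooth $f$ and a regular value $E$, pointwise expansions were obtained by Zelditch and Zhou \cite{zz2} and by Ioos \cite{io}. In the same setting, Charles and Le Floch \cite{clf} described $\G_k$ on all of $M\times M$ as a Lagrangian state.

Less is known at critical points. For a Morse critical point and $\chi$ supported near $0$, Zelditch and Zhou \cite{zz3} found the leading term on the diagonal, within distance $O(k^{-1/2})$ of the point. They left open the corresponding profile for sharp spectral cut-offs. For holomorphic group actions, scaling limits at singular points of the moment map are studied in \cite{ga}. Pseudodifferential trace formulae at non-degenerate critical levels are given in \cite{brpu} and \cite{ca}.

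Here we make no assumption on the energy level or on the dynamics, and we ask of $f$ only the derivatives that appear in the leading term. The size of the kernel is governed by the quantity
\[
\Lambda_k(m)=\sqrt k\,\|\upsilon_f(m)\| .
\]
Throughout, $\chi$ is fixed, with arbitrary compact support, and $k$ is large. As in \cite{p}, set $m^\chi=\{m_\tau:\tau\in\operatorname{supp}\chi\}$.

\begin{thm}\label{thm:decay}
Let $f\in\CC^{1,1}(M)$. There are constants $c,\,C_N>0$ such that for all $N\ge0$, $E\in\R$ and $x,y\in X$, with $\Lambda=\Lambda_k(m_y)$,
\[
|\G_k(x,y)|\le C_N\,\frac{k^d}{1+\Lambda}\,
\Big(1+\frac{k\,|f(m_y)-E|}{1+\Lambda}\Big)^{-N}
e^{-c\sqrt k\,\dist(m_y,m_x^\chi)} .
\]
\end{thm}

To state the asymptotics we need three definitions. We use Heisenberg coordinates $y+(\theta,z)$ centered at $y\in X$ (see \S\ref{sec:szego}), abbreviate $y+(0,z)$ to $y+z$, and identify $T_{m_y}M$ with $\C^d$. The Hermitian product $\langle\cdot,\cdot\rangle=g-i\omega$ is linear in the first variable, and
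\[
\psi_2(v_1,v_2)=-i\,\omega(v_1,v_2)-\tfrac12|v_1-v_2|^2 .
\]

\begin{defn}\label{def:lin}
Let $f\in\CC^2$, $f_1\in\CC^0$ and $m=m_y$. Let $B_\tau:T_mM\to T_mM$ be $\dd_m\phi^M_\tau$ followed by parallel transport back along the trajectory. Its complex linear part $P_\tau$ is invertible. Set
\[
q_\tau(v)=-\tfrac12\langle P_\tau^{-1}B_\tau v,v\rangle,\qquad
\sigma_\tau=({\det}_\C P_\tau)^{-1/2}
\exp\Big(i\int_0^\tau\big(f_1+\tfrac18\Delta f\big)(\phi^M_t m)\,\dd t\Big),
\]
where the square root is continuous in $\tau$ and $\sigma_0=1$. The real part of $q_\tau$ is negative definite.
\end{defn}

In a uniform statement, periods have to be replaced by approximate returns.

\begin{defn}\label{def:cross}
Suppose $\Lambda=\Lambda_k(m_y)>0$, and let $\ee=\upsilon_f(m_y)/\|\upsilon_f(m_y)\|$. The \emph{crossing times} of $(x,y)$ are the times $\tau_a$ at which
\[
x_{\tau_a}=y+\big(\vartheta_a,v_a/\sqrt k\big),\qquad g(v_a,\ee)=0,\qquad |v_a|\le c_1\Lambda .
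\]
Here $c_1>0$ is a small constant, fixed in \S\ref{sec:cross}. Distinct crossing times are at least $2c_1$ apart.
\end{defn}

\begin{defn}\label{def:model}
Let $\mathcal F\subset L^2(\C^d,\pi^{-d}\dd v)$ be the Bargmann--Fock space, with reproducing kernel $e^{\psi_2}$. Let $\mathbf T(p)$ be the Toeplitz operator on $\mathcal F$ with symbol $p$. With $m=m_y$ and $\mathfrak h_m(v)=\frac12\operatorname{Hess}_mf(v,v)$, the \emph{osculating operator} at $y$ is the self-adjoint operator
\[
\HH=\mathbf T\big(kf(m)+\sqrt k\,\dd_mf+\mathfrak h_m+f_1(m)\big).
\]
\end{defn}

The kernel of $e^{i\tau\HH}$ is an explicit Gaussian; see \eqref{eq:flat}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f\in\CC^2(M)$ and $f_1\in\CC^0(M)$. Write $\Lambda=\Lambda_k(m_y)$.
\begin{enumerate}
\item[(i)] Put $b=k\,(f(m_x)-E)/\Lambda$. As $\Lambda\to\infty$, uniformly in $k$, $E$, $x$ and $y$,
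\begin{multline}\label{eq:regular}
\G_k(x,y)=\frac1\Lambda\kp^{d}\Big[\sum_a e^{ik(\vartheta_a-\tau_aE)}\,\sigma_{\tau_a}\\
\cdot\int_\R\chi(\tau_a)\,e^{is(b+\omega(v_a,\ee))+q_{\tau_a}(v_a-s\ee)}\,\dd s+o(1)\Big].
\end{multline}
\item[(ii)] Put $R=1+\Lambda+|v_1|+|v_2|$. As $k\to\infty$, uniformly in $E$, $y$, $v_1$ and $v_2$ as long as $R$ stays bounded,
\begin{equation}\label{eq:critical}
\G_k\Big(y+\frac{v_1}{\sqrt k},y+\frac{v_2}{\sqrt k}\Big)
=\kp^d\Big[\int_\R\chi(\tau)\,e^{-ik\tau E}e^{i\tau\HH}(v_1,v_2)\,\dd\tau+o(1)\Big].
\end{equation}
\item[(iii)] Suppose that $f$ and $f_1$ are smooth, and let $N\ge1$. Then \eqref{eq:regular} holds for all $\Lambda\ge1$, with $O(\Lambda^{-N})$ in place of $o(1)$, if $\chi(\tau_a)$ is replaced by
\[
\chi(\tau_a)+\sum_{0<j<N}\Lambda^{-j}\,p_{aj}(s,v_a).
\]
Likewise \eqref{eq:critical} holds for $R\le k^{1/6}$, with $O\big((R^3/\sqrt k)^N\big)$ in place of $o(1)$, if $\chi(\tau)$ is multiplied by
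\[
1+\sum_{0<j<N}k^{-j/2}\,p_{\tau j}(\Lambda,v_1,v_2).
\]
Here $p_{aj}$ and $p_{\tau j}$ are polynomials of degree $\le3j$ and parity $(-1)^j$. Their coefficients are uniformly bounded and do not depend on $k$ or $E$. Moreover $p_{aj}=0$ if $\tau_a\notin\operatorname{supp}\chi$.
\end{enumerate}
\end{thm}

These regimes cover everything. Over a bounded time $m_y$ moves by $O(\Lambda/\sqrt k)$, so Theorem \ref{thm:decay} disposes of the pairs with $\sqrt k\dist(m_x,m_y)\gg1+\Lambda$. Hence for $f\in\CC^2$ the kernel is known for all $E$, $x$, $y$ up to $o\big(k^d/(1+\Lambda)\big)$. For smooth $f$ it is known everywhere up to $O(k^{-\infty})$: use the first expansion for $\Lambda\ge k^{1/8}$, and the second for $R\le k^{1/7}$.

If $f$ is compatible and $f_1=-\Delta f/4$, then $\sigma_\tau=1$ and $q_\tau(v)=-|v|^2/2$. The integral in \eqref{eq:regular} is then
\[
\sqrt{2\pi}\,\chi(\tau_a)\exp\big(-\tfrac12|v_a|^2-\tfrac12(b+\omega(v_a,\ee))^2\big).
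\]
Near a regular point $\Lambda$ is comparable to $\sqrt k$, and we recover the expansion of \cite[Theorem 1.2]{p}, written in the chart centered at the second point. On the other hand, neither (i) nor (ii) survives for $f\in\CC^{1,1}$ (Remark \ref{rem:sharp}).

At a critical point we can also treat sharp cut-offs. Taking for $F$ the indicator function of an interval in the next statement gives the profile left open in \cite{zz3}.

\begin{cor}\label{cor:sharp}
Let $f\in\CC^2$ and $f_1\in\CC^0$, and let $m=m_y$ be any critical point of $f$. Put $\HH_m=\mathbf T(\mathfrak h_m+f_1(m))$. Let $F:\R\to\C$ be bounded, with finitely many discontinuities, none of which is an eigenvalue of $\HH_m$. Then, locally uniformly in $(v_1,v_2)$,
\[
\Big(\frac\pi k\Big)^dF\big(T_k-kf(m)\big)\Big(y+\frac{v_1}{\sqrt k},y+\frac{v_2}{\sqrt k}\Big)
\longrightarrow F(\HH_m)(v_1,v_2).
\]
If the linearized flow at $m$ is unbounded, then $\HH_m$ has no eigenvalues.
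\end{cor}

At a regular point, the contribution of $\tau=0$ involves only one derivative of $f$. It remains valid for $f\in\CC^1$, although integral curves are then no longer unique.

\begin{thm}\label{thm:C1}
Let $f\in\CC^1(M)$, $m=m_y$, $\dd_mf\ne0$ and $E=f(m)$. Suppose that no integral curve of $\upsilon_f$ starting at $m$ returns to $m$ at a time in $\operatorname{supp}\chi\setminus\{0\}$. (This always holds if $\chi$ is supported close to $0$.) Then, locally uniformly in $(v_1,v_2)$,
\[
\G_k\Big(y+\frac{v_1}{\sqrt k},y+\frac{v_2}{\sqrt k}\Big)
=\frac{\sqrt2}{\|\upsilon_f(m)\|}\kp^{d-1/2}\big[\chi(0)\,e^{\mathcal Q(v_1,v_2)}+o(1)\big],
\]
where $\mathcal Q(v_1,v_2)=\psi_2(v_1,v_2)+\frac12\big(g(\ee,v_1-v_2)+i\,\omega(\ee,v_1+v_2)\big)^2$ is the exponent of \cite{p}.
\end{thm}

Being uniform, the local estimates can be integrated across an arbitrary energy level. Let $\Phi$ be the standard normal distribution function. Let
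\[
f^*(t)=\min\big\{E:\vol\{f\le E\}\ge t\vol M\big\}\qquad(0<t\le1)
\]
be the increasing rearrangement of $f$.

\begin{thm}\label{thm:weyl}
Let $f\in\CC^{1,1}(M)$.
\begin{enumerate}
\item[(i)] For all $N$, $E$ and $x$ with $\Lambda=\Lambda_k(m_x)\ge1$, and with $b=k(f(m_x)-E)/\Lambda$,
\[
\Big|\frac{1}{\Pi_k(x,x)}\sum_{\lambda_{kj}\le kE}|e_{kj}(x)|^2-\Phi(-b)\Big|\le\frac{C_N}{\Lambda\,(1+|b|)^N}.
\]
\item[(ii)] There is a constant $C$ such that
\[
\big|\lambda_{kj}-k\,f^*(j/N_k)\big|\le C\qquad\text{for all $k$ and all }1\le j\le N_k .
\]
\end{enumerate}
The constants depend on $f$ and $f_1$ only through bounds for $\|f\|_{\CC^{1,1}}$ and $\|f_1\|_\infty$.
\end{thm}

Both the bound and the regularity in (ii) are optimal. Indeed, let $f_1=0$ and let $f$ be comparable to $\dist(\cdot,m_0)^s$, with $0<s\le2$. Unit vectors $u\in H(X)_k$ satisfy $|u|^2\le Ck^d$, so $\lambda_{k1}\ge c\,k^{1-s/2}$. More precisely, for $f=|z|^s$ near the pole of $\mathbb P^1$, rotation invariant and positive elsewhere, one has $\lambda_{k1}\sim\Gamma(1+s/2)\,k^{1-s/2}$ and $kf^*(1/N_k)\sim k^{1-s/2}$. The difference is unbounded for $s<2$. For smooth $f$, adding a constant to $f_1$ shifts every eigenvalue by that constant.

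For pseudodifferential operators, Weyl remainders controlled by the volume of an energy shell much wider than $\hbar$ come from the method of approximate projectors \cite{ho}. Sharp remainders at critical levels are obtained, under various assumptions, in \cite{iv} and \cite{zi}. For Toeplitz matrices, the uniform convergence of the eigenvalues to the rearranged symbol is proved in \cite{bbgm}. At regular points of a smooth Hamiltonian, the error function law in (i) is due to Zelditch and Zhou \cite{zz1}.

The proofs rest on one observation. On $H(X)_k$, the difference $T_k-i\tv$ is an almost local operator, of size $o(\sqrt k)$ if $f\in\CC^1$ and $O(1)$ if $f\in\CC^{1,1}$. This is a K\"ahler analogue of Tataru's conjugation of rough operators by the FBI transform \cite{ta}. The propagation of Gaussian packets and its use in trace formulae go back to \cite{ha} and \cite{crr}. Treating $\Lambda^{-2}$ as a local Planck constant is an instance of Ivrii's rescaling method \cite{iv}. Other results on Toeplitz operators with rough symbols, including Agmon estimates, are in \cite{bmmp} and \cite{de}. The smooth theory of \cite{clf} is used only for Theorem \ref{thm:main}(iii).

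\section{Preliminaries}

We write $d_k=\sqrt k\,\dist$, and evaluate $d_k$ on points of $X$ through their projections. The positive constants $c$ and $C$ may change from line to line.

\subsection{Heisenberg coordinates and the Szeg\H{o} kernel}\label{sec:szego}

For $y\in X$, choose holomorphic coordinates $z$ centered at $m_y$, and a holomorphic frame $e^*$ of $A^\vee$ with $e^*(0)=y$, such that
\[
\varphi(z):=\log|e^*(z)|^2=|z|^2+O(|z|^4).
\]
This can be done on a ball $|z|<\delta$ of fixed small radius, with bounds uniform in $y$, and with any prescribed unitary frame at $m_y$. Set $y+(\theta,z)=e^{i\theta}e^*(z)/|e^*(z)|$. Every $u\in H(X)_k$ then has the form $e^{ik\theta-k\varphi(z)/2}u^y(z)$ with $u^y$ holomorphic. Moreover,
\[
\dd V=(1+O(|z|^2))\,\dd z,\qquad \alpha=\dd\theta+\beta,\qquad
\beta_z=\operatorname{Im}\partial\varphi=\omega(z,\dd z)+O(|z|^3).
\]
At the origin, $\upsilon_f$ has complex components $-i\,\partial f/\partial\bar z_j$. A trajectory $x_\tau=y+(\theta,z)$ satisfies
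\begin{equation}\label{eq:motion}
\dot z=-\upsilon_f(z),\qquad \dot\theta=f(z)+\beta_z(\upsilon_f(z)).
\end{equation}

There is $c_0\in(0,1]$ such that, with $x_j=y+v_j/\sqrt k$ in the chart,
\begin{gather}
|\Pi_k(x,y)|\le Ck^de^{-4c_0d_k(x,y)},\label{eq:S1}\\
\Pi_k(x_1,x_2)=\kp^d\Big[e^{\psi_2(v_1,v_2)}+O\Big(\frac{(1+|v_1|+|v_2|)^4}{k}\,e^{-4c_0d_k(x_1,x_2)}\Big)\Big].\label{eq:S2}
\end{gather}
For \eqref{eq:S1} see \cite{mm}. When $|v_j|\le k^{1/4}$ and $|v_1-v_2|\le C\log k$, \eqref{eq:S2} is the usual near-diagonal expansion \cite{sz}, \cite{bbs}; there is no term of order $k^{-1/2}$ because $\varphi$ has no cubic part. In the remaining range it follows from \eqref{eq:S1}, after decreasing $c_0$. We also recall that $\Pi_k(x,x)=(k/\pi)^d(1+O(1/k))$ in the $\CC^\infty$ topology \cite{z}.

For $u\in H(X)_k$ define
\[
u^*(x)=\sup_{x'\in X}|u(x')|\,e^{-c_0d_k(x,x')} .
\]
Cauchy's estimates and the mean value inequality give
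\begin{equation}\label{eq:cauchy}
|\partial u^x(0)|\le C\sqrt k\,u^*(x),\qquad
|u(x)|^2\le Ck^d\int_{d_k(x,\cdot)\le1}|u|^2\,\dd V .
\end{equation}

\subsection{The Toeplitz operator as a transport operator}

For $f\in\CC^1$, let $\varpi$ be the modulus of continuity of $\dd f$, and set $\mu_k=1+\sqrt k\,\varpi(k^{-1/2})$. Thus $\mu_k=o(\sqrt k)$, and $\mu_k=O(1)$ if $f\in\CC^{1,1}$.

\begin{lem}\label{lem:transport}
Let $f\in\CC^1$. In the chart centered at $x$, put
\[
r_k(z)=k\,[f(z)-f(0)-\dd_0f(z)]+f_1(z).
\]
Then, for all $u\in H(X)_k$,
\begin{equation}\label{eq:transport}
(T_k-i\tv)u(x)=\int_{|z|<\delta}\Pi_k(x,x+z)\,r_k(z)\,u(x+z)\,\dd V+O(k^{-1/2})\,u^*(x).
\end{equation}
In particular, $|(T_k-i\tv)u|\le C\mu_k\,u^*$.
\end{lem}

\begin{proof}
We have $i\tv u=kfu+i\upsilon_f^\sharp u$. By the reproducing property,
\[
T_ku(x)-kf(m_x)u(x)=\int\Pi_k(x,\cdot)\,\big[k(f-f(m_x))+f_1\big]\,u\,\dd V .
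\]
By \eqref{eq:S1}, the complement of the chart contributes $O(e^{-c\sqrt k})\,u^*(x)$. It remains to evaluate the contribution of $k\,\dd_0f(z)$. By \eqref{eq:S2},
\[
\Pi_k(x,x+z)\,\dd V=\kp^d\Big[e^{-k|z|^2+k\varphi(z)/2}+O\big(k^{-1}e^{-3c_0d_k(x,x+z)}\big)\Big]\dd z .
\]
Since $|k\,\dd_0f(z)|\le C\sqrt k\,d_k(x,x+z)$, the error term contributes $O(k^{-1/2})\,u^*(x)$. By the orthogonality of monomials, the main term contributes
\[
\kp^d\int_{|z|<\delta}e^{-k|z|^2}k\,\dd_0f(z)\,u^x(z)\,\dd z
=\big(1+O(e^{-ck})\big)\sum_j\frac{\partial f}{\partial\bar z_j}(0)\,\frac{\partial u^x}{\partial z_j}(0).
\]
The last sum is $i\upsilon_f^\sharp u(x)$. In view of \eqref{eq:cauchy}, this proves \eqref{eq:transport}. The final claim follows from \eqref{eq:S1} and the bound $|r_k(z)|\le C\mu_k(1+\sqrt k|z|)^2$.
\end{proof}

\subsection{A propagation estimate}

If $f$ is only $\CC^1$, integral curves exist for all time by Peano's theorem. We then let $\tau\mapsto x_\tau$ denote any integral curve of $-\tv$ starting at $x$.

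A \emph{broken trajectory} of duration $\tau$ from $n$ to $m$ is a path in $M$ which starts at $n$ at time $0$, ends at $m$ at time $\tau$, and follows integral curves of $\upsilon_f$ except for finitely many jumps. Jumps are allowed at the two ends. Let $\ell_\tau(n,m)$ be the infimum of the total length of the jumps. Clearly $\ell_\tau$ is $1$-Lipschitz in each point and $\ell_0=\dist$. If $\gamma$ is an integral curve of $\upsilon_f$, then
\begin{equation}\label{eq:mono}
\ell_\tau(n,\gamma(\tau))\le\ell_t(n,\gamma(t))\qquad\text{for $t$ between $0$ and $\tau$}.
\end{equation}

\begin{prop}\label{prop:prop}
Let $f\in\CC^1$, and suppose that $u\in H(X)_k$ satisfies $|u|\le e^{-c_0d_k(\cdot,y)}$. Then for all $\tau\in\R$ and $x\in X$,
\[
|U_k(\tau)u(x)|\le\mathcal E,\qquad |U_k(\tau)u(x)-u(x_\tau)|\le C\mu_k|\tau|\,\mathcal E,
\]
where $\mathcal E=\exp\big(C\mu_k|\tau|-c_0\sqrt k\,\ell_\tau(m_y,m_x)\big)$. If $f\in\CC^{1,1}$ and $\tau$ is bounded, then $\mathcal E\le Ce^{-c\,d_k(x_\tau,y)}$.
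\end{prop}

\begin{proof}
Suppose $\tau\ge0$; the other case is the same. Put $u_t=U_k(t)u$ and
\[
S(\tau)=\sup_{0\le t\le\tau}\ \sup_{x\in X}\,|u_t(x)|\,e^{c_0\sqrt k\,\ell_t(m_y,m_x)}<\infty .
\]
As $\ell_t$ is $1$-Lipschitz, $u_t^*(x)\le S(t)\,e^{-c_0\sqrt k\,\ell_t(m_y,m_x)}$. Along the curve $t\mapsto x_{\tau-t}$ we have
\[
\frac{\dd}{\dd t}\,u_t(x_{\tau-t})=i\,(T_k-i\tv)u_t(x_{\tau-t}).
\]
Lemma \ref{lem:transport} and \eqref{eq:mono} therefore give
\[
|u_\tau(x)-u(x_\tau)|\le C\mu_k\,e^{-c_0\sqrt k\,\ell_\tau(m_y,m_x)}\int_0^\tau S(t)\,\dd t .
\]
By \eqref{eq:mono} again, $|u(x_\tau)|\le e^{-c_0\sqrt k\,\ell_\tau(m_y,m_x)}$. Hence $S(\tau)\le1+C\mu_k\int_0^\tau S$, and Gronwall's lemma gives $S(\tau)\le e^{C\mu_k\tau}$. Both inequalities follow.

If $f\in\CC^{1,1}$, transporting a jump back to time $0$ multiplies its length by at most $e^{C|\tau|}$. Thus $d_k(x_\tau,y)\le e^{C|\tau|}\sqrt k\,\ell_\tau(m_y,m_x)$.
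\end{proof}

\subsection{Crossing times}\label{sec:cross}

Let $f\in\CC^{1,1}$ and $\rho=\|\upsilon_f(m_y)\|>0$, so that $\Lambda=\sqrt k\,\rho$. Fix $c_1>0$, independent of $y$, so small that the ball $|z|\le4c_1\rho$ lies in the chart centered at $y$ and $|\upsilon_f(z)-\rho\,\ee|\le\rho/10$ on it.

\begin{lem}\label{lem:cross}
The intervals $|\tau-\tau_a|<c_1$ are disjoint, and outside them $d_k(x_\tau,y)\ge c\Lambda$. If $\tau=\tau_a+s/\Lambda$ with $|s|\le c_1\Lambda$, then $x_\tau=y+(\theta,v/\sqrt k)$, where
\begin{gather}
|v-(v_a-s\ee)|\le|s|/10,\qquad |v|\ge\tfrac12(|v_a|+|s|),\label{eq:cr1}\\
v=v_a-s\ee+O\big((|v_a|+|s|)^2/\Lambda\big),\label{eq:cr2}\\
k(\theta-\tau E)=k(\vartheta_a-\tau_aE)+s\big(b+\omega(v_a,\ee)\big)+O\big((|v_a|+|s|)^3/\Lambda\big),\label{eq:cr3}
\end{gather}
with $b=k(f(m_x)-E)/\Lambda$. Consequently, for every bounded interval $I$ and every $c>0$,
\begin{equation}\label{eq:sojourn}
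\int_Ie^{-c\,d_k(x_\tau,y)}\,\dd\tau\le\frac{C}{1+\Lambda}\qquad(x,y\in X).
\end{equation}
\end{lem}

\begin{proof}
For $|\tau-\tau_a|\le2c_1$ the trajectory stays in the ball $|z|\le4c_1\rho$, where $|\dot z+\rho\ee|\le\rho/10$. This gives \eqref{eq:cr1}, and shows that no other crossing occurs in that interval. Conversely, if $|z(\tau)|\le c_1\rho/2$, the same bound on $\dot z$ produces a crossing time at distance less than $c_1$ from $\tau$.

By \eqref{eq:motion} and conservation of energy, $\dot z=-\rho\ee+O(|z|)$ and $\dot\theta=f(m_x)+\rho\,\omega(z,\ee)+O(|z|^2)$. Integration gives \eqref{eq:cr2} and \eqref{eq:cr3}.

The estimate \eqref{eq:sojourn} is trivial for $\Lambda\le1$. For $\Lambda\ge1$, each of the boundedly many intervals meeting $I$ contributes $O(1/\Lambda)$ by \eqref{eq:cr1}, and the rest of $I$ contributes $O(e^{-c\Lambda})$.
\end{proof}

\subsection{An elementary expansion}

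\begin{lem}\label{lem:taylor}
Let $\Psi$ and $a$ range over bounded subsets of $\CC^\infty$ of a ball centered at $0\in\R^n$. Suppose that $\Psi(w)=O(|w|^2)$, with quadratic part $\Psi_2$. For $L\ge1$ and $w/L$ in the ball,
\begin{multline*}
e^{L^2\Psi(w/L)}a(w/L)=e^{\Psi_2(w)}\sum_{j<N}L^{-j}p_j(w)\\
+O\Big(L^{-N}(1+|w|)^{3N}\sup_{0<\varepsilon\le1/L}\big|e^{\Psi(\varepsilon w)/\varepsilon^2}\big|\Big).
\end{multline*}
Here $p_0=a(0)$, and $p_j$ is a polynomial of degree $\le3j$ and parity $(-1)^j$ with bounded coefficients.
\end{lem}

\begin{proof}
Apply Taylor's formula in $\varepsilon$ to $e^{\Psi(\varepsilon w)/\varepsilon^2}a(\varepsilon w)$. The $j$-th $\varepsilon$-derivative of the exponent is $O(|w|^{j+2})$, and $j+2\le3j$ for $j\ge1$. The parity follows from the invariance under $(\varepsilon,w)\mapsto(-\varepsilon,-w)$.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}

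\begin{proof}[Proof of Theorem \ref{thm:decay}]
Since $f\in\CC^{1,1}$,
\[
|k(f-f(m_y))+f_1|\le C(1+\Lambda)\big(1+d_k(\cdot,y)\big)^2 .
\]
By \eqref{eq:S1} and induction on $n$,
\begin{equation}\label{eq:moments}
\big|(T_k-kf(m_y))^n\,\Pi_k(\cdot,y)\big|\le C_n\,k^d(1+\Lambda)^n\big(1+d_k(\cdot,y)\big)^{2n}e^{-2c_0d_k(\cdot,y)} .
\end{equation}
We apply Proposition \ref{prop:prop} to these functions. For $\tau\in\operatorname{supp}\chi$ it gives
\begin{equation}\label{eq:Ubound}
\Big|\partial_\tau^n\Big[e^{-ik\tau f(m_y)}\,U_k(\tau)(x,y)\Big]\Big|\le C_n\,k^d(1+\Lambda)^n\,e^{-2c\,d_k(x_\tau,y)},
\end{equation}
with $c$ independent of $n$. Integrating by parts $n$ times in \eqref{eq:G}, we obtain
\[
\big(k|f(m_y)-E|\big)^n|\G_k(x,y)|\le C_nk^d(1+\Lambda)^n\,e^{-c\sqrt k\dist(m_y,m_x^\chi)}\int_{\operatorname{supp}\chi}e^{-c\,d_k(x_\tau,y)}\,\dd\tau .
\]
The theorem follows from \eqref{eq:sojourn} and the cases $n=0$ and $n=N$.
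\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first find the scaling limit of the propagator. With the notation of Definition \ref{def:lin}, set
\[
G_\tau(v_1,v_2)=\sigma_\tau\,e^{-i\omega(v_1,v_2)+q_\tau(v_1-v_2)} .
\]

\begin{prop}\label{prop:gauss}
Let $f\in\CC^2$ and $f_1\in\CC^0$. Uniformly for $y\in X$ and bounded $\tau,v_1,v_2$,
\[
U_k(\tau)\Big(\phi^X_\tau\Big(y+\frac{v_1}{\sqrt k}\Big),\,y+\frac{v_2}{\sqrt k}\Big)=\kp^d\big[G_\tau(v_1,v_2)+o(1)\big].
\]
\end{prop}

\begin{proof}
\emph{Step 1: the flow.} The flow $\phi^X_\tau$ is $\CC^1$. It preserves $\alpha$, as one sees by approximating $f$ in $\CC^2$ by smooth functions. At $\phi^X_\tau(y)$ we use a chart whose frame is the parallel transport of the frame at $y$. Write
\[
\phi^X_\tau(y+z)=\phi^X_\tau(y)+(\vartheta(z),z'(z)).
\]
Then $z'=B_\tau z+o(|z|)$ and $\dd z'=B_\tau+o(1)$ as $z\to0$. Since $\alpha$ is preserved and $B_\tau$ is symplectic,
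\[
\dd\vartheta=\omega(z,\dd z)-\omega(z',\dd z')+O(|z|^3)=o(|z|).
\]
Hence $\vartheta=o(|z|^2)$. These estimates are uniform in $y$ and in bounded $\tau$.

\emph{Step 2: the limit equation.} Put $u_\tau=U_k(\tau)(\cdot,y+v_2/\sqrt k)$. For $|v|<\delta\sqrt k$ let
\[
G^k_\tau(v)=(\pi/k)^d\,u_\tau(x),\qquad x=\phi^X_\tau(y+v/\sqrt k),
\]
and let $G^k_\tau(v)=0$ otherwise. Then $\partial_\tau G^k_\tau(v)=i(\pi/k)^d(T_k-i\tv)u_\tau(x)$. By Proposition \ref{prop:prop} and Lemma \ref{lem:transport},
\begin{equation}\label{eq:tight}
|G^k_\tau(v)|+|\partial_\tau G^k_\tau(v)|\le Ce^{-c|v|}.
\end{equation}
In \eqref{eq:transport}, parametrize the point of integration as $x'=\phi^X_\tau(y+v'/\sqrt k)$; recall that the flow preserves volume. For bounded $v$ and $v'$, Step 1, \eqref{eq:S2} and Taylor's formula give
\[
(\pi/k)^d\,\Pi_k(x,x')=e^{\psi_2(B_\tau v,B_\tau v')}+o(1),\qquad
r_k=\mathfrak h\big(B_\tau(v'-v)\big)+f_1+o(1).
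\]
Here and below, $\mathfrak h$ and $f_1$ are taken at $\phi^M_\tau(m_y)$. Large $v$ and $v'$ are controlled by \eqref{eq:S1} and the exponential decay of $u_\tau$, as in \eqref{eq:tight}. It follows that $\partial_\tau G^k_\tau-i\mathcal B_\tau G^k_\tau\to0$ in $L^\infty(\C^d)$, uniformly in the parameters, where
\[
\mathcal B_\tau G(v)=\pi^{-d}\int e^{\psi_2(B_\tau v,B_\tau v')}\big[\mathfrak h\big(B_\tau(v'-v)\big)+f_1\big]G(v')\,\dd v' .
\]
The operators $\mathcal B_\tau$ are uniformly bounded on $L^\infty$, and $G^k_0\to G_0(\cdot,v_2)$ in $L^\infty$. By Gronwall's lemma, it suffices to check that $G_\tau(\cdot,v_2)$ solves $\partial_\tau G=i\mathcal B_\tau G$.

\emph{Step 3: the solution.} Since $B_\tau$ is symplectic, $\mathcal B_\tau$ commutes with the map $G\mapsto e^{-i\omega(\cdot,v_2)}G(\cdot-v_2)$. So we may take $v_2=0$.

Write $B_\tau v=Pv+Q\bar v$, $\mathsf H=(\partial_{\bar z_j}\partial_{z_l}f)$ and $\mathsf K=(\partial_{\bar z_j}\partial_{\bar z_l}f)$. The linearized flow satisfies
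\[
\dot P=-i(\mathsf HP+\mathsf K\bar Q),\qquad \dot Q=-i(\mathsf HQ+\mathsf K\bar P).
\]
The symplectic relations are $P^*P-Q^T\bar Q=I$ and $P^T\bar Q=Q^*P$. They show that $Z=\bar QP^{-1}$ is symmetric with $\|Z\|<1$, and that $\bar P-ZQ=(P^T)^{-1}$. Put $w=B_\tau v$ and $\zeta=\bar w-Zw=(P^T)^{-1}\bar v$. Then
\[
q_\tau(v)=-\tfrac12|v|^2-\tfrac12\bar v^TP^{-1}Q\bar v=\tfrac12w^TZw-\tfrac12|w|^2 .
\]
From $\frac{\dd}{\dd\tau}(P^{-1}Q)=-iP^{-1}\mathsf K(P^T)^{-1}$, $\frac{\dd}{\dd\tau}\log\det P=-i\tr(\mathsf H+\mathsf KZ)$ and $\tr\mathsf H=\Delta f/4$, we get
\begin{equation}\label{eq:logder}
\partial_\tau\log\big(\sigma_\tau e^{q_\tau(v)}\big)=i\big[\tfrac12\zeta^T\mathsf K\zeta+\tfrac12\tr(\mathsf KZ)+\tr\mathsf H+f_1\big].
\end{equation}
On the other hand, let $F(w)=\exp(\frac12w^TZw)$. The substitution $B_\tau v'=w+\xi$ gives
\begin{align*}
\mathcal B_\tau e^{q_\tau}(v)&=e^{-|w|^2/2}\,\pi^{-d}\int e^{-|\xi|^2}\,[\mathfrak h(\xi)+f_1]\,e^{-\bar w^T\xi}F(w+\xi)\,\dd\xi\\
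&=e^{-|w|^2/2}\,\big[\tfrac12(\partial_w-\bar w)^T\mathsf K(\partial_w-\bar w)+\tr\mathsf H+f_1\big]F(w).
\end{align*}
This is $e^{q_\tau(v)}$ times the bracket in \eqref{eq:logder}, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Note that $k\ge c\Lambda^2\to\infty$. By \eqref{eq:Ubound} and Lemma \ref{lem:cross}, the times outside the intervals $|\tau-\tau_a|<c_1$ contribute $O(k^de^{-c\Lambda})$ to \eqref{eq:G}. Only boundedly many of these intervals meet $\operatorname{supp}\chi$.

On each of them put $\tau=\tau_a+s/\Lambda$. By \eqref{eq:Ubound} and \eqref{eq:cr1}, the integrand is $O(k^de^{-c(|s|+|v_a|)})$. The integrand in \eqref{eq:regular} is $O(e^{-c(|s|+|v_a|)})$ as well. It therefore suffices to compare the two for bounded $(s,v_a)$. There, with the notation of Lemma \ref{lem:cross}, Proposition \ref{prop:gauss} gives
\[
e^{-ik\tau E}\,U_k(\tau)(x,y)=\kp^de^{ik(\theta-\tau E)}\big[\sigma_\tau e^{q_\tau(v)}+o(1)\big].
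\]
Now \eqref{eq:regular} follows from \eqref{eq:cr2}, \eqref{eq:cr3} and the uniform continuity in $\tau$ of $\chi$, $\sigma_\tau$ and $q_\tau$.

\medskip
(ii) Consider the flat model $M=\C^d$, $\varphi=|z|^2$, at level one, with Hamiltonian $kf(m)+\sqrt k\,\dd_mf+\mathfrak h_m$ and constant lower order term $f_1(m)$. Let $\sigma^0_\tau$, $q^0_\tau$ and $G^0_\tau$ be its data. In this model the proof of Proposition \ref{prop:gauss} has no error terms; this is the classical exact propagation of Gaussians \cite[Ch.~4]{fo}. Thus, if $(\Theta,W)$ is the solution at time $\tau$ of the model's equations \eqref{eq:motion} with initial value $(0,v_1)$, then
\begin{equation}\label{eq:flat}
e^{i\tau\HH}(v_1,v_2)=e^{i\Theta}\,G^0_\tau(W,v_2).
\end{equation}

Let $R$ be bounded. The Hamiltonian and the vector field of the model differ from $kf(v/\sqrt k)$ and $\sqrt k\,\upsilon_f(v/\sqrt k)$ by $o(1)$, locally uniformly in $v$. By \eqref{eq:motion} and Gronwall's lemma, $(y+v_1/\sqrt k)_\tau=y+(\theta,z)$ with $k\theta=\Theta+o(1)$ and $\sqrt kz=W+o(1)$. The trajectory of $m$ stays within $O(k^{-1/2})$ of $m$, so $G_\tau=G^0_\tau+o(1)$. Proposition \ref{prop:gauss} and \eqref{eq:flat} now give
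\begin{equation}\label{eq:Ucrit}
U_k(\tau)\Big(y+\frac{v_1}{\sqrt k},y+\frac{v_2}{\sqrt k}\Big)=\kp^d\big[e^{i\tau\HH}(v_1,v_2)+o(1)\big],
\end{equation}
uniformly for bounded $\tau$. Integration in $\tau$ gives \eqref{eq:critical}.

\medskip
(iii) For smooth $f$ and $f_1$, the kernel of $U_k(\tau)$ is a family of Lagrangian states associated with the graph of the flow \cite{clf}. In our coordinates this says that, for bounded $\tau$ and small $z_1,z_2$,
\begin{equation}\label{eq:lagr}
U_k(\tau)\big(\phi^X_\tau(y+z_1),y+z_2\big)=\kp^de^{k\psi(\tau,z_1,z_2)}\,a(\tau,z_1,z_2;k)+O(k^{-\infty}).
\end{equation}
Here $a\sim\sum_lk^{-l}a_l$, the functions $\psi$ and $a_l$ are smooth with bounds uniform in $y$, and
\[
\psi=O(|z_1|^2+|z_2|^2),\qquad \operatorname{Re}\psi\le-c|z_1-z_2|^2 .
\]
By Proposition \ref{prop:gauss}, $a_0(\tau,0,0)=\sigma_\tau$, and the quadratic part of $\psi$ is $-i\omega(z_1,z_2)+q_\tau(z_1-z_2)$.

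\emph{The first expansion.} Let $\Lambda\ge1$ and $\rho=\Lambda/\sqrt k$. As in (i), up to $O(k^de^{-c\Lambda})$ we may restrict \eqref{eq:G} to times $\tau_a+s/\Lambda$ with $|s|+|v_a|\le c\Lambda$, where $c$ is small.

The vector field $V(\zeta)=\upsilon_f(\rho\zeta)/\rho$ is bounded in $\CC^\infty$ on $|\zeta|\le4c_1$, uniformly in $y$. Let $Y(t,\zeta)$ be the flow of $-V$. For $\zeta$ with $g(\zeta,\ee)=0$, set
\[
\Psi(t,\zeta)=i\int_0^t\rho^{-1}\beta_{\rho Y}\big(V(Y)\big)\,\dd t'+\rho^{-2}\,\psi\big(\tau_a+t,\rho Y(t,\zeta),0\big).
\]
Since $\beta$ vanishes at the origin and $\psi$ vanishes there to second order, $\Psi$ is bounded in $\CC^\infty$, however small $\rho$ is. It vanishes to second order at $0$, with quadratic part $it\,\omega(\zeta,\ee)+q_{\tau_a}(\zeta-t\ee)$. By \eqref{eq:cr1}, $\operatorname{Re}\Psi\le-c(t^2+|\zeta|^2)$.

By \eqref{eq:motion} and \eqref{eq:lagr}, the integrand of \eqref{eq:G} is, up to $O(k^{-\infty})$,
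\[
\kp^de^{ik(\vartheta_a-\tau_aE)+isb}\,e^{\Lambda^2\Psi(t,\zeta)}\,\chi(\tau_a+t)\,a\big(\tau_a+t,\rho Y(t,\zeta),0;k\big),
\]
evaluated at $(t,\zeta)=(s,v_a)/\Lambda$. Write $k^{-l}=\rho^{2l}\Lambda^{-2l}$ and apply Lemma \ref{lem:taylor} with $L=\Lambda$. The remainder is $O\big(\Lambda^{-N}e^{-c(s^2+|v_a|^2)}\big)$, so we can integrate in $s$. Extending the integrals of the main terms to $\R$ costs $O(e^{-c\Lambda^2})$. This proves the first expansion.

\emph{The second expansion.} Let $R\le k^{1/6}$. We turn $\rho$ into a variable $r$; if $\rho=0$, this variable is simply omitted. In the chart centered at $y$, set
\begin{gather*}
f^r=f-(1-r/\rho)\,\dd_0f,\qquad a^r=a+(1-r/\rho)(\sigma^0_\tau-\sigma_\tau),\\
\psi^r=\psi+(1-r/\rho)(q^0_\tau-q_\tau)(z_1-z_2).
\end{gather*}
For $r=\rho$ these are the original data. The trajectory of $m$ stays within $O(\rho)$ of $m$, so $\dd_0f$, $\sigma^0_\tau-\sigma_\tau$ and $q^0_\tau-q_\tau$ are all $O(\rho)$. Hence the three families are smooth in $r$, with uniform bounds.

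Let $(\tau f(m)+\theta',z')$ be the solution at time $\tau$ of \eqref{eq:motion} for $f^r$, with initial value $(0,z_1)$. As functions of $(r,z_1)$, $z'$ vanishes at the origin, and $\theta'$ vanishes there to second order. The linear part of $z'$ and the quadratic part of $\theta'$, evaluated at $(\Lambda,v_1)$, are $W$ and $\Theta-k\tau f(m)$. Put $\Psi(r,z_1,z_2)=i\theta'+\psi^r(\tau,z',z_2)$. By \eqref{eq:lagr},
\[
U_k(\tau)(y+z_1,y+z_2)=\kp^de^{ik\tau f(m)}\,e^{k\Psi(r,z_1,z_2)}\,a^r(\tau,z',z_2;k)\Big|_{r=\rho}+O(k^{-\infty}).
\]
Apply Lemma \ref{lem:taylor} with $L=\sqrt k$ and $w=(\Lambda,v_1,v_2)$. By \eqref{eq:flat}, the leading term is $(k/\pi)^de^{i\tau\HH}(v_1,v_2)$, and $\operatorname{Re}\Psi_2\le0$. Since $|w|^3\le\sqrt k$, the supremum in the lemma is bounded. Integration in $\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Here $\Lambda=0$ and $\HH=kf(m)+\HH_m$. Take a fixed linear combination of the vectors $(\pi/k)^{d/2}\Pi_k(\cdot,y+v_j/\sqrt k)$, and consider its spectral measure for $T_k-kf(m)$. Take also the same combination of the $e^{\psi_2(\cdot,v_j)}$, with its spectral measure for $\HH_m$. By \eqref{eq:Ucrit}, the Fourier transform of the first measure converges pointwise to that of the second. By L\'evy's theorem the measures converge weakly.

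The limit gives no mass to the discontinuities of $F$, so the integrals of $F$ converge. Polarization gives pointwise convergence of the kernels. The convergence is locally uniform by Montel's theorem.

Finally, $P^*P=I+Q^T\bar Q$ implies $|\det P_\tau|\ge\|P_\tau\|\ge\|B_\tau\|/2$. By \eqref{eq:flat}, $|e^{i\tau\HH_m}(v_1,v_2)|\le|\det P_\tau|^{-1/2}$. If $B_\tau$ is unbounded, then $e^{i\tau\HH_m}$ tends weakly to $0$ along a sequence of times. This excludes eigenvectors.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $M=\mathbb P^1$ and $A=\mathcal O(1)$, with the Fubini--Study metric, and let $f_1=0$. Let $f$ be rotation invariant, smooth away from $z=0$, and equal to $|z|^2\sin\log|z|^2$ near $z=0$. Then $f\in\CC^{1,1}$. For $y$ over $0$, the function $\Pi_k(\cdot,y)$ is by symmetry an eigenfunction of $T_k$, with eigenvalue
\[
\lambda_k=\int_0^\infty t\,\sin\log(t/k)\,e^{-t}\,\dd t+o(1)=\operatorname{Im}\big(k^{-i}\,\Gamma(2+i)\big)+o(1).
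\]
For $E=0$ we get $\G_k(y,y)=\pi^{-1}(k+1)\,\widehat\chi(-\lambda_k)$. So $k^{-1}\G_k(y,y)$ has no limit if $\chi\ne0$, in contrast with (ii).

Now take the product with a second $\mathbb P^1$, and add to $f$ the Hamiltonian of a rotation of that factor. At a regular point lying over $z=0$, the contribution of each period $\tau_a\ne0$ acquires the non-convergent factor $e^{i\tau_a\lambda_k}$. Thus no coefficients $\sigma_{\tau_a}$ as in (i) exist.
\end{rem}

\section{Proof of Theorem \ref{thm:C1}}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Put $\rho=\|\upsilon_f(m)\|$ and $\Lambda=\sqrt k\rho$. We claim that
\begin{equation}\label{eq:noreturn}
\ell_\tau(m,m)\ge c\,|\tau|\qquad(\tau\in\operatorname{supp}\chi).
\end{equation}
For small $\tau$, a broken trajectory from $m$ to $m$ whose jumps have total length at most $|\tau|$ stays close to $m$. There the $\ee$-component of $\upsilon_f$ is at least $\rho/2$. The jumps must compensate the resulting displacement, which proves \eqref{eq:noreturn} for small $\tau$.

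Next suppose that $\ell_{\tau_j}(m,m)\to0$, with $\tau_j\to\tau\in\operatorname{supp}\chi\setminus\{0\}$. By the Arzel\`a--Ascoli argument, a subsequence of almost minimizing broken trajectories converges uniformly to an integral curve from $m$ to $m$ of duration $\tau$. This contradicts the hypothesis, and \eqref{eq:noreturn} follows.

Let $x=y+v_1/\sqrt k$ and $x'=y+v_2/\sqrt k$. Since $\mu_k=o(\sqrt k)$ and $\ell_\tau$ is $1$-Lipschitz, Proposition \ref{prop:prop} and \eqref{eq:noreturn} give
\[
|U_k(\tau)(x,x')|\le Ck^de^{-c\sqrt k|\tau|}\qquad(\tau\in\operatorname{supp}\chi).
\]
For $\tau=s/\Lambda$ with $s$ bounded, the same proposition gives $U_k(\tau)(x,x')=\Pi_k(x_\tau,x')+o(k^d)$. Write $x_\tau=y+(\theta,z)$. Using \eqref{eq:motion} and $f(z)=E+2\rho\,\omega(\ee,z)+o(|z|)$, we find
\[
\sqrt k\,z=v_1-s\ee+o(1),\qquad k(\theta-\tau E)=s\,\omega(\ee,v_1)+o(1).
\]
By \eqref{eq:S2} and dominated convergence,
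\[
\Lambda\Big(\frac\pi k\Big)^d\G_k(x,x')\longrightarrow\chi(0)\int_\R e^{is\,\omega(\ee,v_1)+\psi_2(v_1-s\ee,v_2)}\,\dd s=\sqrt{2\pi}\,\chi(0)\,e^{\mathcal Q(v_1,v_2)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:weyl}}

\begin{proof}[Proof of Theorem \ref{thm:weyl}(i)]
We follow Esseen's smoothing method. Let $m=m_x$, and let $\nu$ be the probability measure which gives mass $|e_{kj}(x)|^2/\Pi_k(x,x)$ to the point $(\lambda_{kj}-kf(m))/\Lambda$. Put
\[
u_n=\Big(\frac\pi k\Big)^d\Big(\frac{T_k-kf(m)}{\Lambda}\Big)^n\Pi_k(\cdot,x).
\]
By \eqref{eq:moments}, $|u_n|\le C_ne^{-c_0d_k(\cdot,x)}$. At the point $x+v/\sqrt k$ we have
\[
\Lambda^{-1}\big[k(f-f(m))+f_1\big]=l(v)+O\big((1+|v|)^2/\Lambda\big),\qquad l(v)=2\omega(\ee,v).
\]
By \eqref{eq:S1}, \eqref{eq:S2} and induction on $n$,
\[
u_n(x+v/\sqrt k)=\big(\mathbf T(l)^ne^{-|\cdot|^2/2}\big)(v)+O\big(\Lambda^{-1}e^{-c|v|}\big),
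\]
with constants depending on $n$. For the linear function $l$, the operator $\mathbf T(l)$ is exactly $i$ times the contact lift of $\upsilon_l=\ee$. It therefore acts as $-i\partial_s$ along the line $v=-s\ee$.

Let $\tau=s/\Lambda$ with $|s|\le c_1\Lambda$. We use the second inequality of Proposition \ref{prop:prop}, and Lemma \ref{lem:cross} with $y=x$, $\tau_a=0$ and $v_a=0$. They give
\[
e^{-ik\tau f(m)}\,U_k(\tau)u_n(x)=(-i\partial_s)^ne^{-s^2/2}+O\big(\Lambda^{-1}e^{-c|s|}\big).
\]
Up to a factor $1+O(1/k)$, the left side is $(-i\partial_s)^n\int e^{ist}\,\dd\nu(t)$. Hence the function
\[
\epsilon(s)=\int e^{ist}\,\dd\nu(t)-e^{-s^2/2}
\]
and each of its derivatives are $O(\Lambda^{-1}e^{-c|s|})$ for $|s|\le c_1\Lambda$. Since $\epsilon(0)=0$, the same holds for $\epsilon(s)/s$.

Let $\Omega(t)=\nu((-\infty,t])-\Phi(t)$. Choose $\chi_0\in\CC^\infty_0(-c_1,c_1)$ with $\chi_0(0)=1$, and put $\kappa(t)=\Lambda\widehat\chi_0(\Lambda t)/2\pi$. Then
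\[
\int e^{ist}\,(\Omega*\kappa)(t)\,\dd t=i\,\chi_0(s/\Lambda)\,\epsilon(s)/s,
\]
and therefore $|\Omega*\kappa(t)|\le C_N\Lambda^{-1}(1+|t|)^{-N}$.

Now apply Theorem \ref{thm:decay} to a function $\chi$ with $\widehat\chi\ge\mathbf 1_{[-1,1]}$. It gives $\nu([t,t+1/\Lambda])\le C_N\Lambda^{-1}(1+|t|)^{-N}$, and the Gaussian measure satisfies the same bound. Hence
\[
|\Omega(t)-\Omega(t-t')|\le C_N\,\Lambda^{-1}(1+|t|)^{-N}(1+\Lambda|t'|)^{N+1}.
\]
Integrating against $\kappa(t')$, we get $|\Omega-\Omega*\kappa|\le C_N\Lambda^{-1}(1+|t|)^{-N}$. Taking $t=-b$ proves (i).
\end{proof}

For (ii) we compare the functions
\[
\mathcal N(\lambda)=\#\{j:\lambda_{kj}\le\lambda\},\qquad
\mathcal V(\lambda)=\int_{\{kf\le\lambda\}}\Pi_k(x,x)\,\dd V,
\]
and denote the associated measures on $\R$ by the same letters.

From now on, balls, gradients and the volume $\vol_k=k^d\vol$ refer to the metric $kg$, whose distance is $d_k$. Fix $\lambda$ and put $\eta=kf-\lambda$ and $\Lambda=\Lambda_k(\cdot)$. Then $|\nabla\eta|=2\Lambda$, and $|\nabla^2\eta|\le K$ almost everywhere, with $K\ge1$ independent of $k$ and $\lambda$. For every $m\in M$ and $L>0$,
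\begin{align}
\vol_k\big(B(m,\tfrac12)\cap\{|\eta-\eta(m)|\le1\}\big)&\ge c/(1+\Lambda(m)),\label{eq:shell1}\\
\vol_k\big(B(m,1)\cap\{|\eta|\le L\}\big)&\le C_L/(1+\Lambda(m)).\label{eq:shell2}
\end{align}
These bounds are clear when $\Lambda(m)$ is bounded. When $\Lambda(m)$ is large, use normal coordinates with one axis along $\nabla\eta(m)$. On the unit ball, one partial derivative of $\eta$ is then comparable to $\Lambda(m)$ and the others are bounded, so both bounds follow from Fubini's theorem.

Write $p(m_x)=\sum_{\lambda_{kj}\le\lambda}|e_{kj}(x)|^2/\Pi_k(x,x)$. We first prove an estimate of Agmon type.

\begin{lem}\label{lem:agmon}
Let $C_0$ be a sufficiently large constant, and let $D$ be the $d_k$-distance to the set $\Sigma=\{|\eta|\le C_0\}$. Then
\[
|p-\mathbf 1_{\{\eta\le0\}}|\le C(1+\Lambda)\,e^{-c_0D/2}.
\]
\end{lem}

\begin{proof}
Take $C_0>\|f_1\|_\infty$. If $\Sigma$ is empty, the left side vanishes. Otherwise fix $m_0\in M$. We may assume that $D_0=D(m_0)\ge3$. The sign of $\eta$ is constant on $B(m_0,D_0)$. We treat the case where $\eta>C_0$ there; the other case is symmetric, using the eigenvalues larger than $\lambda$.

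Let $u$ be an eigenfunction with eigenvalue at most $\lambda$. Since $u$ is a CR function, $\operatorname{Re}(\bar u\,i\upsilon_f^\sharp u)=\frac12(J\upsilon_f)(|u|^2)$, where $J$ is the complex structure. Lemma \ref{lem:transport} gives
\[
\eta\,|u|^2+\tfrac12(J\upsilon_f)(|u|^2)\le C\,(u^*)^2 .
\]
Multiply by $w=e^{-c_0d_k(m_0,\cdot)}$ and integrate by parts. We have $|\dv(wJ\upsilon_f)|\le(C+\Lambda)w$, and $\int w\,(u^*)^2\le C\int w|u|^2$ by \eqref{eq:cauchy}. Summing over the eigenfunctions, we obtain a constant $C_2$, independent of $C_0$, such that
\[
\int(\eta-\Lambda-C_2)\,w\,p\;\Pi_k(x,x)\,\dd V\le0 .
\]

If $m\in B(m_0,D_0-1)$, a unit step from $m$ in the direction $-\nabla\eta$ shows that $\eta(m)\ge C_0+2\Lambda(m)-K$. So the bracket is at least $1$ on that ball, provided $C_0\ge K+C_2+1$. Elsewhere the bracket is at least $-C(1+\Lambda(m_0))(1+d_k(m_0,\cdot))^2$, because $\eta(m_0)>0$. As $0\le p\le1$, it follows that
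\[
\int_{B(m_0,1)}p\;\dd\!\vol_k\le C(1+\Lambda(m_0))\,e^{-c_0D_0/2}.
\]
The mean value inequality in \eqref{eq:cauchy} turns this into the bound for $p(m_0)$.
\end{proof}

\begin{lem}\label{lem:shells}
There are constants $L,L',C,c>0$ such that, for all $\lambda\in\R$,
\begin{gather}
|\mathcal N(\lambda)-\mathcal V(\lambda)|\le C\,\mathcal V\big((\lambda-L,\lambda+L]\big),\label{eq:W1}\\
\mathcal N\big((\lambda-L',\lambda+L']\big)\ge c\,\mathcal V\big((\lambda-L,\lambda+L]\big).\label{eq:W2}
\end{gather}
\end{lem}

\begin{proof}
Take $L=C_0+2$. We begin with \eqref{eq:W1}, for which we may assume that $\Sigma\ne\emptyset$. Put $N=2d+2$ and
\[
\mathcal W=(1+\Lambda)^{-1}(1+D)^{-N}.
\]
Let $\{m_i\}$ be a maximal $1$-separated subset of $\Sigma$. Since $\Lambda$ is uniformly Lipschitz,
\[
\mathcal W\le C\sum_i(1+\Lambda(m_i))^{-1}\big(1+d_k(m_i,\cdot)\big)^{1-N}.
\]
Together with \eqref{eq:shell1}, this gives $\int\mathcal W\,\dd\!\vol_k\le C\,\mathcal V((\lambda-L,\lambda+L])$. It thus suffices to bound
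\[
\mathcal N(\lambda)-\mathcal V(\lambda)=\int\big(p-\mathbf 1_{\{\eta\le0\}}\big)\,\Pi_k(x,x)\,\dd V
\]
by a multiple of $\int\mathcal W\,\dd\!\vol_k$.

Let $\varrho=\varrho_0\big((1+D)/\Lambda\big)$, where $\varrho_0$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty]$. Where $\varrho\ne1$ we have $\Lambda\le2(1+D)$, so Lemma \ref{lem:agmon} gives $|p-\mathbf 1_{\{\eta\le0\}}|\le C\mathcal W$.

On the support of $\varrho$ we have $\Lambda\ge1+D$ and $|\nabla\varrho|\le C/\Lambda$. There $b=\eta/\Lambda$ satisfies $1+|b|\ge c(1+D)$. Indeed, if $|b|\le2\Lambda/K$, then $\eta$ vanishes within distance $|b|$ along the geodesic tangent to $\nabla\eta$, so that $D\le|b|$. Otherwise $|b|\ge2(1+D)/K$. By part (i) of the theorem, we conclude that on all of $M$
\[
p-\mathbf 1_{\{\eta\le0\}}=\varrho\,\gamma(b)+O(\mathcal W),\qquad \gamma(b)=\Phi(-b)-\mathbf 1_{\{b\le0\}} .
\]

The function $\gamma$ is odd away from $0$, so its primitive $\gamma_1(b)=\int_{-\infty}^b\gamma$ decays rapidly at both ends. Let $\mathbf n=\nabla\eta/|\nabla\eta|$. Almost everywhere on the support of $\varrho$,
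\[
\dv\mathbf n=O(1/\Lambda),\qquad \mathbf n(b)=2+O(|b|/\Lambda).
\]
Therefore
\[
2\varrho\,\gamma(b)=\dv\big(\varrho\,\gamma_1(b)\,\mathbf n\big)+O(\mathcal W).
\]
The divergence of this Lipschitz field has integral zero. Moreover $\Pi_k(x,x)=(k/\pi)^d(1+O(1/k))$, and $k^{-1}\varrho\,\gamma(b)=O(\mathcal W)$. This proves \eqref{eq:W1}.

For \eqref{eq:W2}, let $\{m_i\}$ now be a maximal $1$-separated subset of $\{|\eta|\le L\}$. By \eqref{eq:shell2},
\[
\mathcal V\big((\lambda-L,\lambda+L]\big)\le C\sum_i(1+\Lambda(m_i))^{-1}.
\]
On the disjoint balls $B(m_i,\frac12)$ we have $|\eta|\le C(1+\Lambda)$, and $1+\Lambda$ is comparable to $1+\Lambda(m_i)$. So it suffices to show that, over these balls,
\begin{equation}\label{eq:lower}
\sum_{|\lambda_{kj}-\lambda|<L'}|e_{kj}(x)|^2\ge\frac{c\,\Pi_k(x,x)}{1+\Lambda(m_x)}.
\end{equation}
Suppose first that $\Lambda\ge L_1\ge1$. Then $b$ is bounded, and by (i) the eigenvalues within $L_1$ of $\lambda$ contribute at least $(cL_1-C)\,\Pi_k(x,x)/\Lambda$. Here $c$ and $C$ do not depend on $L_1$, and we fix $L_1$ so that $cL_1-C\ge1$. If instead $\Lambda\le L_1$, then $\eta$ is bounded. In that case \eqref{eq:moments} with $n=2$ and Chebyshev's inequality give \eqref{eq:lower} for a sufficiently large $L'>L_1$.
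\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}(ii)]
The statement is trivial for bounded $k$. Put $L_2=L+L'$. Summing \eqref{eq:W2} over adjacent intervals, we find $c'\in(0,1]$ such that
\[
\mathcal N\big((\lambda,t]\big)\ge c'\,\mathcal V\big((\lambda+L_2,t-L_2]\big)\qquad(t\ge\lambda+2L_2).
\]
Let $n\ge(C+1)/c'$ be an integer, with $C$ as in \eqref{eq:W1}. Put $L_3=(2n+1)L_2$ and $I=(\lambda+L_2,\lambda+L_3]$. Split $I$ into $n$ equal intervals. One of them, say $I'=(t-L_2,t+L_2]$, satisfies $\mathcal V(I')\le\mathcal V(I)/n$. Using \eqref{eq:W1} at $t$, we get
\begin{align*}
\mathcal N(\lambda)&\le\mathcal V(t)+C\,\mathcal V(I')-c'\,\mathcal V\big((\lambda+L_2,t-L_2]\big)\\
&\le\mathcal V(\lambda+L_3)-c'\,\mathcal V(I)+(C+1)\,\mathcal V(I')\ \le\ \mathcal V(\lambda+L_3).
\end{align*}
The symmetric argument gives $\mathcal N(\lambda)\ge\mathcal V(\lambda-L_3)$.

The probability measure $N_k^{-1}\Pi_k(x,x)\,\dd V$ has density $1+O(1/k)$, in the $\CC^\infty$ topology, with respect to $\dd V/\vol M$. By Moser's argument, it is the image of the latter under a diffeomorphism which moves points by $O(1/k)$. Since $f$ is Lipschitz, it follows that
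\[
\frac{\vol\{kf\le\lambda-C\}}{\vol M}\le\frac{\mathcal N(\lambda)}{N_k}\le\frac{\vol\{kf\le\lambda+C\}}{\vol M}\qquad(\lambda\in\R).
\]
As $\lambda_{kj}=\min\{\lambda:\mathcal N(\lambda)\ge j\}$, this gives $|\lambda_{kj}-kf^*(j/N_k)|\le C$.
\end{proof}

\end{document}
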